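\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inp}[2]{\langle #1, #2 \rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharp Rates for Affine-equivariant Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mean estimation in the Mahalanobis norm from $n$ points in $\R^d$, when the distribution is only known to have a covariance and an $\eta$ fraction of the sample is corrupted. Chen and Cherapanamjeri located the optimal error at failure probability $\delta$ within a factor of $\sqrt{\log d}$. We close this gap. Whenever small error is possible, the optimal error is of order $\sqrt{\theta}$, where
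\[
\theta = (d+1)\left(\eta + \frac1n + \frac{\log(1/\delta)}{n\log(d+1)}\right).
\]
We also find the leading constant in high dimensions. If $d\to\infty$, $\delta\to0$, $\theta n/d\to\infty$ and $\theta$ stays bounded away from $1$ from below, the optimal error is $(1+o(1))\sqrt{\theta/(1-\theta)}$. Beyond $\theta=1$ it grows as a power of $d$, and we identify the exponent when $n\gg d\log d$. All of our upper bounds are attained by one deterministic, affine-equivariant, polynomial-time estimator, which has finite error for every $\eta<1/(d+1)$. Our lower bounds hold for arbitrary estimators.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An estimate of the mean should not depend on the coordinates in which the data were recorded, and a few outliers should not ruin it. Estimators with both properties are classical \cite{Tuk75,Mar76,Sta81,Don82}, but their accuracy under minimal moment assumptions was quantified only recently, by Chen and Cherapanamjeri \cite{CC23}. They showed that affine-equivariance has a price that is polynomial in the dimension, and they determined this price up to a logarithmic factor. In this work, we determine it up to a constant factor, and up to a factor of $1+o(1)$ in high dimensions.

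Formally, $X_1,\dots,X_n\in\R^d$ are drawn i.i.d.\ from a distribution $D$ with mean $\mu$ and non-singular covariance $\Sigma$, both unknown. An adversary inspects the sample and replaces at most $\eta n$ of the points, where we take $\eta n$ to be an integer. From the result, we seek an estimate $\wh\mu$ with
\[
\P\left\{\norm{\wh\mu-\mu}_\Sigma\le r\right\}\ge 1-\delta, \quad\text{where } \norm{x}_\Sigma=\sqrt{x^\top\Sigma^{-1}x}.
\]
An estimator \emph{has radius} $r$ if this holds for every $D$ and every adversary. The minimax radius $r^*=r^*(n,d,\delta,\eta)$ is the infimum of the radii of all estimators, including randomized and non-equivariant ones. For an affine-equivariant estimator, the radius is just the Euclidean error on isotropic distributions.

For $\eta\le 1/(6d)$ and $n\ge Cd\log(1/\delta)$, the main theorem of \cite{CC23} gives an affine-equivariant estimator with radius
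\begin{equation}
\label{eq:old}
O\left(\sqrt{\frac{d\log(1/\delta)}{n}}+\sqrt{d\eta}\right).
\end{equation}
The same paper proves a lower bound of order $\sqrt{d\log(1/\delta)/(n\log d)}$ for $\delta\le(2d)^{-C}$, and one of order $\sqrt{d\eta}$ at failure probability $1/(d+1)$. We show that it is the upper bound which can be improved. Our results are stated in terms of
\[
m = 1+\frac{\log(1/\delta)}{\log(d+1)}, \qquad \gamma=1-(d+1)\eta, \qquad \theta=(d+1)\left(\eta+\frac mn\right).
\]
Here $m$ takes over the role of $\log(1/\delta)$, and $\gamma$ measures the distance to the breakdown point. Our main upper bound is the following.

\begin{theorem}
\label{thm:ub}
There is an absolute constant $C$ such that the following holds. Let $n,d\ge1$, $\delta\in(0,1)$ and $\eta\in[0,1/(d+1))$ satisfy $\gamma n\ge16(d+1)m$. Then there is a deterministic affine-equivariant estimator, running in polynomial time on rational inputs, with radius
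\[
C\sqrt{\frac{\theta}{\gamma}} \;\asymp\; \frac{1}{\sqrt{1-(d+1)\eta}}\left(\sqrt{\frac dn}+\sqrt{\frac{d\log(1/\delta)}{n\log(d+1)}}+\sqrt{d\eta}\right).
\]
\end{theorem}

For $\delta\le 1/d$, this improves the first term of \eqref{eq:old} by a factor of order $\sqrt{\log d}$, and the required sample size by a factor of order $\log d$. For instance, on uncorrupted data, the Gaussian rate $O(\sqrt{d/n})$ can be had with probability $1-d^{-100}$. Our next result shows that the bound is tight.

\begin{theorem}
\label{thm:lb}
There are absolute constants $c,C>0$ such that the following hold for all $n,d\ge1$.
\begin{enumerate}
\item[(i)] For all $\eta\in[0,1]$ and $\delta\le c$, we have $r^*\ge c\sqrt{\min\{1,\theta\}}$.
\item[(ii)] Let $\gamma>0$ and $\bar\gamma=\max\{\gamma,1/(d+1)\}$. If $\delta\le c\bar\gamma$ and $\gamma^2n\ge C(d+1)\log(2/\bar\gamma)$, then $r^*\ge c\sqrt{\min\{1,\theta\}/\gamma}$.
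\end{enumerate}
\end{theorem}

Theorem~\ref{thm:ub} applies whenever $\theta\le1/16$. Hence, for \emph{all} $n$, $d$, $\eta$ and all $\delta\le c$,
\[
\min\{1,r^*\}\asymp\min\{1,\sqrt\theta\}.
\]
In high dimensions, we can say more. The estimator of Theorem~\ref{thm:ub} (Algorithm~\ref{alg:est}) has one tuning parameter, and a suitable choice of it is optimal even in the leading constant.

\begin{theorem}
\label{thm:sharp}
Consider a sequence of parameters with $d\to\infty$, $\delta\to0$, $\eta n+m\to\infty$ and $\limsup\theta<1$. Then
\[
r^*=(1+o(1))\sqrt{\frac{\theta}{1-\theta}},
\]
and Algorithm~\ref{alg:est} attains this radius.
\end{theorem}

Thus, to first order, heavy tails cost exactly as much as $\log(1/\delta)/\log d$ additional corrupted points. Our last theorem describes what happens once $\theta$ passes $1$.

\begin{theorem}
\label{thm:beyond}
For every $\eps\in(0,1)$ there is $C_\eps$ such that the following hold. Let $\gamma>0$ and $A=\gamma n/(d+1)$.
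\begin{enumerate}
\item[(i)] If $A\ge C_\eps$, then Algorithm~\ref{alg:est} attains a radius $r$ with
\[
r^2\le\frac{C_\eps}{\gamma}\left(1+\frac{\delta^{-(1+\eps)/A}}{d+1}\right).
\]
\item[(ii)] If $\gamma A\ge C_\eps\log(d+1)$ and $\delta\le(d+1)^{-A}$, then
\[
(r^*)^2\ge\frac{1}{C_\eps\gamma}\left(1+\frac{\delta^{-(1-\eps)/A}}{d+1}\right).
\]
\end{enumerate}
\end{theorem}

For example, let $\eta=0$, $d\to\infty$ and $n/(d\log d)\to\infty$, with $\theta$ converging to a constant other than $1$. Then $r^*$ is bounded if the limit is below $1$, and $r^*=d^{(\theta-1)/2+o(1)}$ if it is above $1$.

Our estimator is a weighted mean. It lowers the weights of points of high leverage until no point has leverage above $1/k$, and then it weights each remaining point by how far it lies below this cap. The analysis rests on two observations. First, the cap survives the deletion of the corrupted points. Second, a cap on leverage supplies the boundedness needed by the matrix Chernoff inequality, whose tail is of the form $d\,t^{-k}$. We can afford to take $t$ almost as large as $d$, and this is where the factor $\log d$ comes from. The lower bounds all follow from one family of distributions on a simplex, which refines the constructions of \cite{CC23}.

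We do not determine the leading constant when $d$ or $\eta n+m$ stays bounded. Also, where $r^*$ is at least a constant, our matching lower bounds need the side conditions of Theorems~\ref{thm:lb}(ii) and~\ref{thm:beyond}(ii). For $\eta=0$, this leaves open how large $r^*$ is when $n\lesssim d\log d$ and $\theta\gtrsim1$. Some condition on $\delta$ is necessary in Theorem~\ref{thm:lb}(ii): if $\delta\ge2\eta$, then returning one random data point has radius $\sqrt{2d/\delta}$, however small $\gamma$ is.

\paragraph{Notation:} Throughout, $p=d+1$, $s=\eta n$ and $N=\gamma n=n-ps$, so that $\theta=p(s+m)/n$. We write $[n]=\{1,\dots,n\}$ and $y_+=\max\{y,0\}$, and logarithms are natural. The symbol $\norm{\cdot}$ denotes the Euclidean or spectral norm, $\preceq$ the PSD order, and $K^+$ the pseudoinverse of $K$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\asymp$ means equality up to such constants. An estimator is affine-equivariant if $\wh\mu(f(x_1),\dots,f(x_n))=f(\wh\mu(x_1,\dots,x_n))$ for every invertible affine map $f$.

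We discuss related work in Section~\ref{sec:related} and explain the rate informally in Section~\ref{sec:intuition}. Section~\ref{sec:alg} defines the estimator, Section~\ref{sec:ub} proves the upper bounds, and Section~\ref{sec:lb} proves the lower bounds. The standard inequalities we use are stated in Appendix~\ref{sec:aux}.

\section{Related Work}
\label{sec:related}

\paragraph{Affine-equivariant Estimators:} The closest work is \cite{CC23}, which also surveys the classical estimators. Its estimator is a median of bucket means, whose existence follows from Helly's theorem. Its authors note that the analysis extends to $\eta\le c/(d+1)$ for any fixed $c<1$. The idea of hiding a low-probability vertex in a simplex, with a further atom at the center, comes from their lower bounds. We treat heavy tails and corruption in one construction, allow constant $\delta$, and keep track of the leading constant. Their corruption lower bounds hold even in Huber's model, while ours are stated in the replacement model of the upper bounds. Under stronger distributional assumptions, better Mahalanobis rates are available \cite{DL21,BHS23,DHK23}.

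\paragraph{Computationally Efficient Reweighting:} Cohen, Lee, Musco, Musco, Peng and Sidford \cite{CLM15} proved that the leverage scores of a matrix of rank $p$ can be brought below $1/k$ by down-weighting at most $kp$ rows. The loop in Algorithm~\ref{alg:est} is a regularized, finite version of their ``whack-a-mole'' procedure. Similar weights arise in M-estimators of scatter \cite{Mar76,Hub81}, where appending a constant coordinate to handle location is standard \cite{KT91}. They also arise in outlier removal \cite{DV04} and in the Forster transform \cite{HM13,DKT22}. Cherapanamjeri \cite{Che24} used that transform to compute approximate centerpoints of depth $\Omega(1/d)$ in polynomial time. In view of these works, we claim no novelty for the reweighting, nor priority for polynomial running time at the rate \eqref{eq:old}. Our contribution is the sharp statistical analysis.

\paragraph{Heavy-tailed Estimation:} In Euclidean norm, the optimal rate was found by Lugosi and Mendelson \cite{LM19,LM21} and is attainable in polynomial time \cite{Hop20,DKP20}. Lee and Valiant \cite{LV21} obtained the optimal constant on the line. Their estimator uses truncated quadratic weights, and our final weights can be viewed as a multivariate analogue. Lemma~\ref{lem:trim} below is a resilience statement in the sense of \cite{SCV18}, proved by the truncation method of \cite{LM21}. Aden-Ali et al.\ \cite{ACH26} recently found a small-sample phase transition for the $\ell_\infty$ norm with known covariance, which resembles the one in Theorem~\ref{thm:beyond}.

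\section{Intuition}
\label{sec:intuition}

This section is informal, and the proofs do not depend on it. Suppose that $D$ is isotropic and $\eta=0$.

An estimator that does not know $\Sigma$ cannot tell which directions contain outliers. To be safe from $k$ outliers in any one direction, it must be prepared to discard $k$ points in each of about $d$ independent directions. Discarding a $kd/n$ fraction of the data can move the mean by $\sqrt{kd/n}$. The question is how large $k$ has to be.

Fix a direction. With probability about $t^{-k}$, the sample can contain $k$ points whose projections have size $\sqrt{nt/k}$. If these points are kept, they move the mean by $\sqrt{kt/n}$. The usual choice is to make $t$ a constant, which forces $k\approx\log(1/\delta)$. But we are already paying $\sqrt{kd/n}$, so any $t\ll d$ is harmless. Solving $d^{-k}=\delta$ gives $k\approx\log(1/\delta)/\log d$. Corruption adds $s$ to $k$, for a total of about $s+m$. We then discard a $\theta$ fraction of the data, and $\sqrt{\theta/(1-\theta)}$ is the most that this can move the mean of an isotropic distribution.

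The difficulty is to make this hold in all directions at once. A union bound over a net costs a factor exponential in $d$, whereas we can afford only a polynomial one. The matrix Chernoff inequality costs a factor $d+1$, but it needs bounded summands, and an equivariant estimator cannot truncate by Euclidean norm. Capping the leverage resolves this. If the weighted second moment matrix has norm $\lambda$ and all leverages are at most $1/k$, then every summand has norm at most $\lambda/k$. So the weights truncate at the right Euclidean scale without knowing it.

\section{Algorithm}
\label{sec:alg}

Given $x_1,\dots,x_n\in\R^d$, let $z_i=(1,x_i)\in\R^p$. For $w\in[0,1]^n$, let $M(w)=\sum_iw_iz_iz_i^\top$.

\begin{definition}
\label{def:cert}
Let $k>0$. A vector $w\in[0,1]^n$ is \emph{$k$-balanced} if $kw_iz_iz_i^\top\preceq M(w)$ for all $i$. A pair $w,u\in[0,1]^n$ is a \emph{$k$-certificate} if
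\begin{enumerate}
\item[(C1)] $kw_iz_iz_i^\top\preceq(1-u_i)M(w)$ for all $i$;
\item[(C2)] $w_i=1$ whenever $u_i>0$;
\item[(C3)] $\sum_iu_i\ge n-kp-1/2$.
\end{enumerate}
\end{definition}

The estimate is the mean of the data under the weights $u$ of a certificate. The regularizer $\lambda$ in Algorithm~\ref{alg:est} only serves to make the loop terminate on degenerate inputs, and it leaves no trace in the guarantees.

\begin{algorithm}[ht]
\caption{Balanced Mean}
\label{alg:est}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Points $x_1,\dots,x_n\in\R^d$, and $k>0$ with $kp<n-1/2$.
\STATE Let $F$ be the $n\times p$ matrix with rows $z_i^\top$. Let $H$ be the orthogonal projection onto its column space, and let $h_1,\dots,h_n$ be the columns of $H$.
\STATE If $H$ is rational with least common denominator $\Lambda$, let $\sigma=\Lambda^{-2p}$. Otherwise, let $\sigma$ be the least non-zero eigenvalue among the matrices $\sum_{i\in S}h_ih_i^\top$, $S\subseteq[n]$.
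\STATE Let $\xi=1/(8n)$, $k'=(1+\xi)k$, $\Gamma=2/(\xi\sigma)$, $\lambda=\Gamma^{-n-2}$ and $y=(1,\dots,1)$.
\STATE For the current $y$, write $\ell_i=y_i\,h_i^\top\big(\lambda I+\sum_jy_jh_jh_j^\top\big)^{-1}h_i$.
\WHILE{$\ell_i>1/k'$ for some $i$}
\STATE Simultaneously multiply $y_i$ by $1-\xi$ for all such $i$.
\ENDWHILE
\STATE Let $u_i=1-k'\ell_i$ if $y_i=1$, and $u_i=0$ otherwise.
\STATE \textbf{Return:} $\wh\mu=\sum_iu_ix_i\big/\sum_iu_i$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:alg}
Algorithm~\ref{alg:est} terminates on every input and is affine-equivariant. There is a $w$ such that $(w,u)$ is a $k$-certificate. If the points and $k$ are rational, the running time is polynomial in the bit length of the input.
\end{theorem}

\begin{proof}
We prove the claims in turn.

\paragraph{Termination and running time:} Since $\sum_ih_ih_i^\top=H\preceq I$, we have $\ell_i\le y_i/\lambda$. So $y_i$ is decreased only while it exceeds $\lambda/k'$, and the loop runs at most $n\big(1+\xi^{-1}(\log(k'/\lambda))_+\big)$ times. For rational input, $H$ can be computed in polynomial time, and $\log(1/\lambda)$ is polynomially bounded. Each iteration then inverts a rational matrix of polynomial bit length.

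\paragraph{Affine-equivariance:} An invertible affine map of the data multiplies $F$ on the right by an invertible matrix. This does not change $H$. The vector $u$ is a function of $H$, $p$ and $k$, so the output is equivariant.

\paragraph{Property (C3):} The matrix being inverted only decreases during the loop. Suppose that $y_i<1$ at termination. Just before $y_i$ was last decreased we had $\ell_i>1/k'$, so at termination $\ell_i\ge(1-\xi)/k'$. Hence $1-u_i\le k'\ell_i/(1-\xi)$ for every $i$. Moreover, $\sum_i\ell_i$ is at most the rank of $\sum_jy_jh_jh_j^\top$, which is at most $p$. As $kp<n$,
\[
\sum_i(1-u_i)\le kp\cdot\frac{1+\xi}{1-\xi}\le kp+\frac12.
\]

\paragraph{Properties (C1) and (C2):} For every $S\subseteq[n]$, the non-zero eigenvalues of $\sum_{i\in S}h_ih_i^\top$ lie in $[\sigma,1]$. Only the lower bound for rational $H$ needs proof. In that case, $\Lambda^2$ times this matrix is an integer PSD matrix of rank at most $p$, so the product of its non-zero eigenvalues is a positive integer. The product for the original matrix is therefore at least $\Lambda^{-2p}$, and each factor is at most $1$.

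One of the intervals $(\Gamma^{-j-1},\Gamma^{-j}]$, $j\in[n+1]$, contains no $y_i$. Fix such a $j$. Let $w_i=y_i$ if $y_i>\Gamma^{-j}$, and $w_i=0$ otherwise. Then (C2) holds. The non-zero eigenvalues of $K=\sum_iw_ih_ih_i^\top$ are at least $\Gamma^{-j}\sigma$, and
\[
\lambda I+\sum_iy_ih_ih_i^\top\preceq K+2\Gamma^{-j-1}I=K+\xi\,\Gamma^{-j}\sigma I.
\]
If $w_i>0$, then $h_i$ lies in the range of $K$, and so $\ell_i\ge w_ih_i^\top K^+h_i/(1+\xi)$. This gives $kw_ih_i^\top K^+h_i\le k'\ell_i\le1-u_i$, that is,
\[
kw_ih_ih_i^\top\preceq(1-u_i)K.
\]
The same inequality is trivial if $w_i=0$. Finally, $HF=F$ gives $z_i=F^\top h_i$. Multiplying by $F^\top$ on the left and by $F$ on the right yields (C1).
\end{proof}

\section{Theoretical Guarantees}
\label{sec:ub}

All of our upper bounds follow from one inequality.

\begin{theorem}
\label{thm:master}
Let $a>0$, $k=s+a$ and $L=\log(3p/\delta)$, and suppose that $U=n-kp-1/2$ is positive. Then Algorithm~\ref{alg:est} with parameter $k$ has radius
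\begin{equation}
\label{eq:master}
\sqrt{\frac{n-U}{U}}+\frac{\sqrt n}{U}\left(4\sqrt d+\sqrt{2L}+4\sqrt{\min\{s,U\}}+\frac{9L}{\sqrt a}\,e^{L/(2a)}\right).
\end{equation}
\end{theorem}

If $\eta<1/(d+1)$, then $N$ is a positive integer and $a=N/(4p)$ is admissible. So the estimator has a finite radius for every $n$ and every such $\eta$.

By equivariance, we may assume that $\mu=0$ and $\Sigma=I$. The lifted clean points $Z_i=(1,X_i)$ then satisfy $\E Z_iZ_i^\top=I_p$. We need three lemmas. The first says that balance survives the deletion of $s$ points, and even improves with the weight that $u$ gives to those points.

\begin{lemma}
\label{lem:delete}
Let $(w,u)$ satisfy (C1) with $k=s+a$. Let $\cB\subseteq[n]$ with $|\cB|\le s$, and let $\cG=[n]\setminus\cB$. Put $b=\sum_{i\in\cB}u_i$ and $M_\cG=\sum_{i\in\cG}w_iz_iz_i^\top$. Then
\[
(a+b)\,w_iz_iz_i^\top\preceq M_\cG\quad\text{for all } i\in[n].
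\]
\end{lemma}

\begin{proof}
Write $M=M(w)$. Summing (C1) over $\cB$ gives $k(M-M_\cG)\preceq(s-b)M$, which rearranges to $(a+b)M\preceq kM_\cG$. Combine this with $kw_iz_iz_i^\top\preceq M$.
\end{proof}

The second lemma is the source of the factor $\log d$. It holds for all balanced weights at once, so it does not matter how the adversary influenced them.

\begin{lemma}
\label{lem:balanced}
Let $\alpha,L>0$. With probability at least $1-pe^{-L}$, every $w\in[0,1]^n$ that is $\alpha$-balanced for $Z_1,\dots,Z_n$ satisfies
\[
\Big\lVert\sum_iw_iZ_iZ_i^\top\Big\rVert\le ne^{1+L/\alpha}.
\]
\end{lemma}

\begin{proof}
Let $x=ne^{1+L/\alpha}$ and
\[
T_i=\min\left\{1,\frac{x}{\alpha\norm{Z_i}^2}\right\}Z_iZ_i^\top.
\]
These matrices are independent and PSD, with $\norm{T_i}\le x/\alpha$ and $\sum_i\E T_i\preceq nI$. By Theorem~\ref{thm:chernoff},
\[
\P\Big\{\Big\lVert\sum_iT_i\Big\rVert\ge x\Big\}\le p\,(en/x)^\alpha=pe^{-L}.
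\]
Now suppose that some $\alpha$-balanced $w$ violates the conclusion. Scaling down preserves balance, so we may assume that $\norm{\sum_iw_iZ_iZ_i^\top}=x$. Balance then gives $w_i\norm{Z_i}^2\le x/\alpha$. Together with $w_i\le1$, this means $w_iZ_iZ_i^\top\preceq T_i$ for all $i$. Hence $\norm{\sum_iT_i}\ge x$.
\end{proof}

The third lemma bounds the effect of discarding clean points, with the correct leading constant.

\begin{lemma}
\label{lem:trim}
Let $0<U<n$, $R\ge1$ and $L>0$. With probability at least $1-e^{-L}$, the following holds. For every $b\ge0$ and every $u\in[0,1]^n$ that is supported on $\{i:\norm{X_i}\le R\}$ and has $\sum_iu_i=U-b$,
\[
\Big\lVert\sum_iu_iX_i\Big\rVert\le\sqrt{U(n-U)}+\frac b2\sqrt{\frac n{n-U}}+4\sqrt{nd}+\sqrt{2nL}+4RL.
\]
\end{lemma}

\begin{proof}
Let
\[
\beta=\frac Un,\qquad\tau=\frac{1-2\beta}{2\sqrt{\beta(1-\beta)}},\qquad g(y)=(\min\{y,R\}-\tau)_+.
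\]
For a unit vector $v$ and $u$ as in the statement,
\begin{equation}
\label{eq:dual}
\sum_iu_i\inp v{X_i}=\tau(U-b)+\sum_iu_i(\inp v{X_i}-\tau)\le\tau U-\tau b+\sum_ig(\inp v{X_i}).
\end{equation}
Since $2\beta-1\le\beta$, we have $-\tau\le1/(2\sqrt{1-\beta})$. So $-\tau b$ is at most the second term in the claimed bound.

The variable $Y=\inp v{X_1}$ has mean $0$ and variance $1$. By Cauchy--Schwarz, as in \cite{Sca58},
\[
\E g(Y)\le\E(Y-\tau)_+=\frac{\E|Y-\tau|-\tau}2\le\frac{\sqrt{1+\tau^2}-\tau}2=\frac{\beta}{2\sqrt{\beta(1-\beta)}}.
\]
Therefore $\tau U+n\E g(Y)\le n\sqrt{\beta(1-\beta)}=\sqrt{U(n-U)}$.

It remains to bound
\[
W=\sup_{\norm v=1}\sum_i\big(g(\inp v{X_i})-\E g(\inp v{X_i})\big).
\]
By continuity, the supremum may be taken over a countable set. The function $g$ is $1$-Lipschitz. So Theorem~\ref{thm:contraction} gives $\E W\le2\E\norm{\sum_i\epsilon_iX_i}\le2\sqrt{nd}$, where the $\epsilon_i$ are independent uniform signs. Also $\Var g(Y)\le1$, $g\le g(0)+R$ and $\E g(Y)\ge g(0)-1$. Each summand of $W$ is thus at most $R+1\le2R$. By Theorem~\ref{thm:bousquet}, with probability at least $1-e^{-L}$,
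\[
W\le4\sqrt{nd}+\sqrt{2nL}+4RL.
\]
Substitute these bounds in \eqref{eq:dual} and take the supremum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Let $R^2=(n/a)e^{1+L/a}$, which is at least $1$ because $a<n$. We assume the conclusions of Lemma~\ref{lem:balanced} for $\alpha=a$ and for $\alpha=L$, and the conclusion of Lemma~\ref{lem:trim}. These concern only the clean sample, and they all hold with probability at least $1-3pe^{-L}=1-\delta$.

Let $x_1,\dots,x_n$ be the observed points, $\cB$ the set of corrupted indices, and $(w,u)$ the certificate from Theorem~\ref{thm:alg}. By (C3), we can scale $u$ down so that $\sum_iu_i=U$. This preserves (C1), (C2) and $\wh\mu$. Define $\cG$, $b$ and $M_\cG$ as in Lemma~\ref{lem:delete}, and note that $b\le\min\{s,U\}$.

Let $w^\circ$ agree with $w$ on $\cG$ and vanish on $\cB$. By Lemma~\ref{lem:delete}, $w^\circ$ is $(a+b)$-balanced for the clean points $Z_i$, and $\sum_iw_i^\circ Z_iZ_i^\top=M_\cG$. In particular $w^\circ$ is $a$-balanced, so $\norm{M_\cG}\le aR^2$. By (C2) and Lemma~\ref{lem:delete}, every index with $u_i>0$, corrupted or not, satisfies
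\begin{equation}
\label{eq:norms}
\norm{x_i}^2\le\norm{z_i}^2\le\frac{\norm{M_\cG}}{a+b}\le R^2.
\end{equation}

Consider the corrupted points first. If $b\le L$, then $\norm{\sum_{i\in\cB}u_ix_i}\le RL$ by \eqref{eq:norms}. If $b>L$, then $w^\circ$ is $L$-balanced, so $\norm{M_\cG}\le e^2n$. In that case \eqref{eq:norms} gives $\norm{x_i}\le e\sqrt{n/b}$ whenever $u_i>0$. In both cases,
\[
\Big\lVert\sum_{i\in\cB}u_ix_i\Big\rVert\le RL+e\sqrt{nb}.
\]
For the clean points, \eqref{eq:norms} allows us to apply Lemma~\ref{lem:trim} to the restriction of $u$ to $\cG$. Since $n-U\ge s\ge b$, we obtain
\[
\Big\lVert\sum_{i\in\cG}u_ix_i\Big\rVert\le\sqrt{U(n-U)}+\tfrac12\sqrt{nb}+4\sqrt{nd}+\sqrt{2nL}+4RL.
\]
Add the two bounds and divide by $U$. As $e+1/2\le4$ and $5\sqrt e\le9$, this gives \eqref{eq:master}.
\end{proof}

It remains to choose $a$. We will use that $L=\log3+m\log p\le3m\log p$.

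\paragraph{Proof of Theorem~\ref{thm:ub}.} Take $a=\lceil6m\rceil\le7m$. Then $e^{L/a}\le\sqrt p$, so
\[
d+L+\frac{L^2}ae^{L/a}\le p+3m\log p+\tfrac32m\sqrt p\,\log^2p\le Cpm.
\]
Also $n-U\le p(s+8m)$, and $N\ge U\ge N-8pm\ge N/2$ by hypothesis. Put $V=pm+\min\{s,N\}$, so that $V\le2N$. Since $n=N+ps$, the square of \eqref{eq:master} is at most a constant times
\[
\frac{p(s+m)}N+\frac{nV}{N^2}=\frac{p(s+m)}N+\frac VN+\frac{ps}N\cdot\frac VN\le\frac{4p(s+m)}N=\frac{4\theta}\gamma.
\]
The other claims follow from Theorem~\ref{thm:alg}.\qed

\paragraph{Proof of the upper bound in Theorem~\ref{thm:sharp}.} Fix $\eps>0$ with $(1+\eps)\limsup\theta<1$, and take $a=\lceil(1+\eps)m\rceil$. Then $n-U\le(1+\eps+o(1))\theta n$, because $s+m\to\infty$. In particular, $U/n$ is bounded away from $0$. Next, $e^{L/a}\le3p^{1/(1+\eps)}$, so
\[
\frac{L^2}ae^{L/a}\le27m\,p^{1/(1+\eps)}\log^2p=o(pm).
\]
Each of $d$, $L$ and $s$ is also $o(p(s+m))=o(\theta n)$. Hence \eqref{eq:master} is at most
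\[
(1+o(1))\sqrt{\frac{(1+\eps)\theta}{1-(1+\eps)\theta}}+o(\sqrt\theta).
\]
Letting $\eps\to0$ sufficiently slowly along the sequence gives the claim.\qed

\paragraph{Proof of Theorem~\ref{thm:beyond}(i).} Choose $\xi\in(0,1/4)$ with $1+\xi\le(1+\eps)(1-\xi)(1-2\xi)$, and take $a=\lfloor(1-\xi)A\rfloor$. If $C_\eps$ is large enough, then
\[
a\ge(1-2\xi)A,\qquad\frac{1+\xi}a\le\xi,\qquad\frac{\xi N}2\le U\le N.
\]
Below, $C_\xi$ denotes constants depending only on $\xi$. Since $d\le N$, both $(n-U)/U$ and $n(d+\min\{s,U\})/U^2$ are at most $C_\xi/\gamma$. For the remaining terms, we use $x+x^2e^x\le C_\xi e^{(1+\xi)x}$ with $x=L/a$, together with $a\le N/p$:
\[
\frac n{U^2}\left(L+\frac{L^2}ae^{L/a}\right)\le\frac{C_\xi}{\gamma p}\,e^{(1+\xi)L/a}\le\frac{3C_\xi}{\gamma p}\,p^\xi\delta^{-(1+\xi)/a}.
\]
By the weighted AM--GM inequality,
\[
p^\xi\delta^{-(1+\xi)/a}\le p+\delta^{-(1+\xi)/((1-\xi)a)}\le p+\delta^{-(1+\eps)/A}.
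\]
Substituting in \eqref{eq:master} completes the proof.\qed

\section{Lower Bounds}
\label{sec:lb}

We prove one general lower bound and then specialize it.

\begin{proposition}
\label{prop:lb}
Let $\zeta,\omega\in(0,1]$ and $\eps\in(0,1/2]$, and let $a\ge0$ be an integer. Define
\[
\kappa=1-\zeta+\omega,\qquad f=\max\left\{\frac{\eps^2\kappa}{16},\frac1p\right\},\qquad t=\max\left\{1,\frac{p^2a}{\omega\zeta n}\right\}.
\]
Suppose that
\begin{equation}
\label{eq:conditions}
\P\{\Bin(n,\zeta/p)>s+a\}\le\frac f2\qquad\text{and}\qquad\delta<\frac f4\,(e^2t)^{-a}.
\end{equation}
Then $r^*\ge r_0$, where $r_0=(1-\eps)(d/p)^2\sqrt{\zeta/\kappa}$.
\end{proposition}

\subsection{The Hard Family - Proof of Proposition~\ref{prop:lb}}

We identify $\R^d$ affinely with the hyperplane $\Pi=\{x\in\R^p:\sum_jx_j=1\}$, which does not affect Mahalanobis distances. Let $e_1,\dots,e_p$ be the standard basis, $\bar e$ their average, and $\pi=\zeta/p$. The reference distribution $P$ has mass $\pi$ on each $e_j$ and mass $1-\zeta$ on $\bar e$. Let $P_i$ be $P$ conditioned on avoiding $e_i$. The hard distributions are
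\[
D_i=(1-q)P_i+q\cdot(\text{point mass at }e_i),\qquad i\in[p],
\]
where $q=a/(nt)$ if $a\ge1$, and $q=\min\{\omega\zeta/p^2,1/(2n)\}$ if $a=0$. In both cases $0<q\le\omega\zeta/p^2\le\pi/p$. Each $D_i$ charges every vertex, so its covariance $\Sigma_i$ is non-singular on $\Pi$. Write $\mu_i$ for its mean.

We first show that no point is close to almost all of these means.

\begin{lemma}
\label{lem:geometry}
For every $x\in\Pi$, at least $fp$ indices $i$ satisfy $\norm{x-\mu_i}_{\Sigma_i}\ge r_0$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, for every $v\in\R^p$ whose coordinates are not all equal,
\begin{equation}
\label{eq:proj}
\norm{x-\mu_i}_{\Sigma_i}\ge\frac{|\inp v{x-\mu_i}|}{\sqrt{\Var_{D_i}\inp vX}}.
\end{equation}
A direct calculation gives $\mu_i=\bar e-\frac{\pi-q}{1-\pi}(e_i-\bar e)$. So the $i$-th coordinate of $\mu_i$ is $1/p-\Delta$, and the others are $1/p+\Delta/d$, where
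\[
\Delta=\frac dp\cdot\frac{\pi-q}{1-\pi}\ge\left(\frac dp\right)^2\frac\zeta{p(1-\pi)}.
\]
Under $P_i$, the $i$-th coordinate equals $1/p$ with probability $(1-\zeta)/(1-\pi)$, and it equals $0$ otherwise. Mixing in the atom at $e_i$ raises its variance by at most $q$. Hence
\[
\Var_{D_i}\inp{e_i}X\le\frac{\zeta(1-\zeta)}{p^2(1-\pi)^2}+q\le\frac{\zeta\kappa}{p^2(1-\pi)^2}.
\]
Let $S=\{i:x_i\ge1/p-\eps\Delta\}$, which is non-empty because $x\in\Pi$. For $i\in S$, we have $\inp{e_i}{x-\mu_i}\ge(1-\eps)\Delta$, and \eqref{eq:proj} gives $\norm{x-\mu_i}_{\Sigma_i}\ge r_0$. So we are done if $|S|\ge fp$.

Otherwise $1\le|S|<fp$. Then $f>1/p$, so $f=\eps^2\kappa/16\le\eps/16$. It follows that $\eps p\ge16$ and $|S|\le p/2$. Let $v$ be the indicator vector of $S$, and let $i\notin S$. Since the coordinates of $x-\bar e$ sum to zero,
\[
\inp v{x-\mu_i}\ge(p-|S|)\eps\Delta-\frac{|S|\Delta}d\ge\frac{\eps p\Delta}2-\Delta\ge\frac{\eps p\Delta}4.
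\]
Every vertex has mass at most $\pi/(1-\pi)$ under $D_i$, so
\[
\Var_{D_i}\inp vX\le\frac\pi{1-\pi}\sum_j\inp v{e_j-\bar e}^2\le\frac{\pi|S|}{1-\pi}\le\frac{\zeta f}{(1-\pi)^2}.
\]
Now \eqref{eq:proj} gives
\[
\norm{x-\mu_i}_{\Sigma_i}\ge\left(\frac dp\right)^2\frac\eps4\sqrt{\frac\zeta f}=\left(\frac dp\right)^2\sqrt{\frac\zeta\kappa}\ge r_0.
\]
There are at least $p/2\ge fp$ indices $i\notin S$.
\end{proof}

Next, we show that chance and corruption together can make a sample from $D_i$ look like a sample from $P$. Let $n_i$ denote the number of copies of $e_i$ in a sample, and let $\rho=\frac12(e^2t)^{-a}$.

\begin{lemma}
\label{lem:coupling}
For each $i$, there is an adversary such that the law $Q_i$ of the corrupted sample from $D_i$ satisfies
\[
Q_i(E)\ge\rho\,P^n(E\cap\{n_i\le s+a\})\quad\text{for every event }E.
\]
\end{lemma}

\begin{proof}
Let $J_0\sim\Bin(n,q)$ count the copies of $e_i$ in the clean sample. We claim that $\P\{J_0=j\}\ge\rho$ for $0\le j\le\min\{a,n\}$. For $a=0$, this is $(1-q)^n\ge1/2$. For $a\ge1$, we have $q\le1/4$ and $nq=a/t$. Also $\binom njq^j\ge t^{-j}$, since $\binom nj\ge(n/j)^j$ for $j\ge1$. Thus
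\[
\P\{J_0=j\}\ge t^{-j}(1-q)^n\ge t^{-a}e^{-2a}\ge\rho.
\]

The adversary chooses a target count $J$. If $J_0=0$, it draws $J$ from $\Bin(n,\pi)$ conditioned to be at most $s$. Otherwise, it sets $J=\min\{n,J_0+s\}$. It then replaces $J-J_0\le s$ of the other points, chosen uniformly at random, by $e_i$.

Given $J=j$, the copies of $e_i$ occupy a uniformly random set of $j$ positions, and the other points are i.i.d.\ from $P_i$. This is the law $P^n$ conditioned on $n_i=j$. So it suffices to check that $\P\{J=j\}\ge\rho\,P^n(n_i=j)$ for $j\le\min\{n,s+a\}$. For $j\le s$, this follows from $\P\{J_0=0\}\ge\rho$. For $j>s$, it follows from $\P\{J=j\}\ge\P\{J_0=j-s\}\ge\rho$.
\end{proof}

Now fix any estimator, and let $E_i$ be the event that $\norm{\wh\mu-\mu_i}_{\Sigma_i}\ge r_0$. If the estimator is randomized, we apply the following to each value of its random seed and average. By Lemma~\ref{lem:geometry}, at least $fp$ of the events $E_i$ occur at every outcome. Lemma~\ref{lem:coupling} and \eqref{eq:conditions} give
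\[
\frac1p\sum_iQ_i(E_i)\ge\frac\rho p\sum_i\big(P^n(E_i)-P^n(n_i>s+a)\big)\ge\frac{\rho f}2>\delta.
\]
Hence $Q_i(E_i)>\delta$ for some $i$, which proves the proposition.\qed

\subsection{Choosing the Parameters - Proofs of Theorems~\ref{thm:lb}, \ref{thm:sharp} and \ref{thm:beyond}(ii)}

We will use the following consequence of Bernstein's inequality. For $\pi\le1/p$ and $0<y\le n/p$,
\begin{equation}
\label{eq:binom}
\P\{\Bin(n,\pi)\ge n\pi+y\}\le\exp\left(-\frac{py^2}{3n}\right).
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:lb}.} For (i), apply Proposition~\ref{prop:lb} with $\eps=1/2$, $\omega=1$ and
\[
a=\left\lfloor\min\left\{\frac{m-1}{22},\frac np\right\}\right\rfloor,\qquad\zeta=\frac1{128}\min\left\{1,\frac{p(s+a+1)}n\right\}.
\]
Then $1\le\kappa\le2$ and $f\ge1/64$. The first condition in \eqref{eq:conditions} holds by Markov's inequality. Since $a\le n/p$, we have $t\le128p$, and so $e^2t\le p^{11}$. Thus $(e^2t)^{-a}\ge p^{-(m-1)/2}=\sqrt\delta$, and the second condition holds for $\delta<2^{-16}$. We conclude that $(r^*)^2\ge\zeta/128$. Finally, $a+1\ge\min\{m/23,n/p\}$, so $\zeta\ge c\min\{1,\theta\}$.

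Part (ii) follows from (i) if $\gamma\ge1/4$. If $\gamma<1/4$, take $\eps=1/2$, $a=0$, $\zeta=1-2\gamma$ and $\omega=\gamma$. Then $\kappa=3\gamma$ and $f\ge\bar\gamma/32$. Since $s=n\zeta/p+\gamma n/p$, inequality \eqref{eq:binom} bounds the binomial tail by $\exp(-\gamma^2n/(3p))$. This is at most $\bar\gamma/64$ when $C\ge18$. The second condition holds for $\delta<\bar\gamma/128$. Hence $(r^*)^2\ge c/\gamma$.\qed

\paragraph{Proof of the lower bound in Theorem~\ref{thm:sharp}.} Fix $\eps\in(0,1/4)$, and take
\[
\zeta=(1-3\eps)\theta,\qquad\omega=\eps,\qquad a=\lfloor(1-\eps)(m-1)\rfloor.
\]
Then $f\ge\eps^3/16$. The binomial in \eqref{eq:conditions} has mean $(1-3\eps)(s+m)$, while eventually $s+a\ge(1-2\eps)(s+m)$. As $s+m\to\infty$, its tail tends to $0$ by Chebyshev's inequality. Next, $t\le4p/\eps$, so for large $p$,
\[
(e^2t)^{-a}\ge p^{-(1-\eps/2)(m-1)}=\delta^{1-\eps/2}.
\]
As $\delta\to0$, the second condition also holds eventually. Therefore
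\[
r^*\ge(1-\eps)\left(\frac dp\right)^2\sqrt{\frac{(1-3\eps)\theta}{1-(1-3\eps)\theta+\eps}}.
\]
Since $d/p\to1$, $\limsup\theta<1$ and $\eps$ is arbitrary, the claim follows.\qed

\paragraph{Proof of Theorem~\ref{thm:beyond}(ii).} Note that $s+A=n/p$ and $A\ge C_\eps\log p$. The hypothesis $\delta\le p^{-A}$ says that $m-1\ge A$, so $\theta\ge1$. For large $C_\eps$, the conditions of Theorem~\ref{thm:lb}(ii) hold, and so $(r^*)^2\ge c/\gamma$. Let $T=\delta^{-(1-\eps)/A}$. If $T\le e^{10/\eps}p$, there is nothing more to prove.

Otherwise, apply Proposition~\ref{prop:lb} with $1/2$ in place of its $\eps$, and with
\[
\zeta=1,\qquad a=\lceil(1+\eps/4)A\rceil\le(1+\eps/2)A,\qquad\omega=\frac{p^2a}{nT}\le\frac{2p\gamma}T\le1.
\]
Then $t=T$, $\kappa=\omega$ and $f\ge1/p$. We have $s+a\ge n/p+\eps A/4$. By \eqref{eq:binom}, the binomial tail is at most $\exp(-\eps^2\gamma A/48)\le1/(2p)$.

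For the second condition, note that $T^a\le\delta^{-(1-\eps/2)}$. Also, since $\delta^{-1}\ge T^A$ and $e^A>4p$,
\[
\delta^{-\eps/2}\ge T^{\eps A/2}\ge e^{5A}>4p\,e^{2a}.
\]
Together these give $4p\,(e^2T)^a<1/\delta$, as required. Hence $(r^*)^2\ge1/(64\omega)\ge T/(128p\gamma)$, which completes the proof.\qed

\begin{thebibliography}{99}
\small

\bibitem{ACH26} I.~Aden-Ali, Y.~Cherapanamjeri, M.~M.~H{\o}gsgaard, K.~G.~Larsen and N.~Zhivotovskiy. Phase transitions in heavy-tailed mean estimation under $\ell_p$ norms. arXiv:2611.20176, 2026.

\bibitem{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Bou02} O.~Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris}, 334, 2002.

\bibitem{BHS23} G.~Brown, S.~B.~Hopkins and A.~Smith. Fast, sample-efficient, affine-invariant private mean and covariance estimation for subgaussian distributions. \emph{COLT}, 2023.

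\bibitem{CC23} Z.~Chen and Y.~Cherapanamjeri. Statistical barriers to affine-equivariant estimation. arXiv:2310.10758, 2023.

\bibitem{Che24} Y.~Cherapanamjeri. Computing approximate centerpoints in polynomial time. \emph{FOCS}, 2024.

\bibitem{CLM15} M.~B.~Cohen, Y.~T.~Lee, C.~Musco, C.~Musco, R.~Peng and A.~Sidford. Uniform sampling for matrix approximation. \emph{ITCS}, 2015. arXiv:1408.5099.

\bibitem{DL21} J.~Depersin and G.~Lecu\'e. On the robustness to adversarial corruption and to heavy-tailed data of the Stahel--Donoho median of means. \emph{Information and Inference}, 12, 2023.

\bibitem{DKP20} I.~Diakonikolas, D.~M.~Kane and A.~Pensia. Outlier robust mean estimation with subgaussian rates via stability. \emph{NeurIPS}, 2020.

\bibitem{DKT22} I.~Diakonikolas, C.~Tzamos and D.~M.~Kane. A strongly polynomial algorithm for approximate Forster transforms and its application to halfspace learning. arXiv:2212.03008, 2022.

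\bibitem{Don82} D.~L.~Donoho. Breakdown properties of multivariate location estimators. Qualifying paper, Harvard University, 1982.

\bibitem{DHK23} J.~Duchi, S.~Haque and R.~Kuditipudi. A pretty fast algorithm for adaptive private mean estimation. \emph{COLT}, 2023.

\bibitem{DV04} J.~Dunagan and S.~Vempala. Optimal outlier removal in high-dimensional spaces. \emph{J. Comput. System Sci.}, 68, 2004.

\bibitem{HM13} M.~Hardt and A.~Moitra. Algorithms and hardness for robust subspace recovery. \emph{COLT}, 2013.

\bibitem{Hop20} S.~B.~Hopkins. Mean estimation with sub-Gaussian rates in polynomial time. \emph{Ann. Statist.}, 48, 2020.

\bibitem{Hub81} P.~J.~Huber. \emph{Robust Statistics}. Wiley, 1981.

\bibitem{KT91} J.~T.~Kent and D.~E.~Tyler. Redescending M-estimates of multivariate location and scatter. \emph{Ann. Statist.}, 19, 1991.

\bibitem{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

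\bibitem{LV21} J.~C.~H.~Lee and P.~Valiant. Optimal sub-Gaussian mean estimation in $\R$. \emph{FOCS}, 2021.

\bibitem{LM19} G.~Lugosi and S.~Mendelson. Sub-Gaussian estimators of the mean of a random vector. \emph{Ann. Statist.}, 47, 2019.

\bibitem{LM21} G.~Lugosi and S.~Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.}, 49, 2021.

\bibitem{Mar76} R.~A.~Maronna. Robust M-estimators of multivariate location and scatter. \emph{Ann. Statist.}, 4, 1976.

\bibitem{Sca58} H.~Scarf. A min-max solution of an inventory problem. In \emph{Studies in the Mathematical Theory of Inventory and Production}. Stanford University Press, 1958.

\bibitem{Sta81} W.~A.~Stahel. \emph{Robuste Sch\"atzungen}. PhD thesis, ETH Z\"urich, 1981.

\bibitem{SCV18} J.~Steinhardt, M.~Charikar and G.~Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. \emph{ITCS}, 2018.

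\bibitem{Tro12} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.

\bibitem{Tuk75} J.~W.~Tukey. Mathematics and the picturing of data. \emph{Proc. International Congress of Mathematicians}, vol.~2, 1975.

\end{thebibliography}

\appendix

\section{Auxiliary Results}
\label{sec:aux}

We use three published inequalities. The first is the matrix Chernoff bound.

\begin{theorem}[{\cite[Theorem 1.1]{Tro12}}]
\label{thm:chernoff}
Let $T_1,\dots,T_n$ be independent random PSD $p\times p$ matrices with $\norm{T_i}\le B$ almost surely and $\norm{\sum_i\E T_i}\le\nu$. Then, for all $x\ge\nu$,
\[
\P\Big\{\Big\lVert\sum_iT_i\Big\rVert\ge x\Big\}\le p\left(\frac{e\nu}x\right)^{x/B}.
\]
\end{theorem}

The second combines symmetrization with the Ledoux--Talagrand contraction principle, applied to $g-g(0)$.

\begin{theorem}[\cite{LT91,BLM13}]
\label{thm:contraction}
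Let $X_1,\dots,X_n$ be i.i.d.\ integrable random vectors, let $\epsilon_1,\dots,\epsilon_n$ be uniform signs independent of each other and of the $X_i$, and let $g:\R\to\R$ be $1$-Lipschitz. Then
\[
\E\sup_{\norm v=1}\sum_i\big(g(\inp v{X_i})-\E g(\inp v{X_i})\big)\le2\,\E\Big\lVert\sum_i\epsilon_iX_i\Big\rVert.
\]
\end{theorem}

The third is Bousquet's inequality, which needs only a one-sided bound on the summands.

\begin{theorem}[{\cite{Bou02}, \cite[Theorem 12.5]{BLM13}}]
\label{thm:bousquet}
Let $X_1,\dots,X_n$ be i.i.d., and let $\mathcal F$ be a countable class of functions with $\E\phi(X_1)=0$, $\E\phi(X_1)^2\le1$ and $\phi\le B$ for all $\phi\in\mathcal F$. Let $W=\sup_{\phi\in\mathcal F}\sum_i\phi(X_i)$ and $\nu=n+2B\,\E W$. Then, for all $x\ge0$,
\[
\P\{W\ge\E W+x\}\le\exp\left(-\frac{x^2}{2(\nu+Bx/3)}\right).
\]
In particular, $W\le2\E W+\sqrt{2nL}+2BL$ with probability at least $1-e^{-L}$.
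\end{theorem}

The last statement follows by taking $x=\sqrt{2\nu L}+2BL/3$ and using $2\sqrt{BL\,\E W}\le BL+\E W$.

\end{document}
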